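\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Higher regularity for the complex $k$-Hessian equation]{Higher regularity in the exterior Dirichlet problem for the homogeneous complex $k$-Hessian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homogeneous complex $k$-Hessian equation, $1\le k<n$, outside a bounded smooth domain $\Omega\subset\CC^n$. The solution is always real analytic near infinity. Among strictly $(k-1)$-pseudoconvex domains, we characterize those for which it is $C^{1,1}$ with nonzero gradient on the boundary. For these domains it is smooth near $\p\Omega$ if $\Omega$ is strongly pseudoconvex, and smooth everywhere if $\Omega$ is strongly convex. For every $2\le k<n$ we give a strongly pseudoconvex domain with polynomially convex closure for which interior smoothness fails.
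\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
For a real $C^2$ function $u$ on an open subset of $\CC^n$, let $\lambda$ denote the eigenvalues of $(u_{i\bar j})$ and put
$$H_k(u)=S_k(\lambda)=\sum_{i_1<\dots<i_k}\lambda_{i_1}\cdots\lambda_{i_k}.$$
Up to a positive constant this is the density of $(dd^cu)^k\wedge\omega^{n-k}$, where $\omega=dd^c|z|^2$.

Throughout the paper $1\le k<n$, and $\Omega\subset\CC^n$ is a nonempty bounded open set with $C^\infty$ boundary. We look for a continuous $k$-subharmonic function with
\begin{equation}\label{ext}
\begin{cases}
(dd^cu)^k\wedge\omega^{n-k}=0&\text{in }\Omega^c:=\CC^n\setminus\overline\Omega,\\
u=-1&\text{on }\p\Omega,\\
u(z)\to0&\text{as }|z|\to\infty.
\end{cases}
\end{equation}
For the unit ball the solution is
$$\Phi(z)=-|z|^{-m},\qquad m=\frac{2n}k-2.$$

\subsection{Some previous results}
\subsubsection{Bounded domains}
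Equations with positive right-hand side were solved by Caffarelli--Nirenberg--Spruck \cite{CNS} in the real case and by Li \cite{Li} in the complex case. Weak solutions were introduced by B\l ocki \cite{Bl}.

For degenerate equations the usual conclusion is $C^{1,1}$ regularity. We refer to Ivochkina--Trudinger--Wang \cite{ITW}, who reprove results of Krylov, and to P.~Guan \cite{PG} for the complex Monge--Amp\`ere equation in a ring. The Green function of the complex $k$-Hessian operator was shown to be $C^{1,1}$ away from its pole by Gao--Ma--Yu--Zhang \cite{GMYZ}. When $k=n$, the Green function of a strongly pseudoconvex domain need not be $C^2$ up to the boundary, by Bedford--Demailly \cite{BD}.

\subsubsection{Unbounded domains}
The real counterpart of \eqref{ext} was solved in $C^{1,1}$ by Xiao \cite{Xi}, Ma--Zhang \cite{MZ} and Z.~Zhang \cite{Zh}, for convex or star-shaped domains.

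Gao--Ma--Zhang \cite{GMZ} treated \eqref{ext} under the hypothesis
\begin{equation}\label{old}
\Omega\text{ is strongly pseudoconvex and }\overline\Omega\text{ is holomorphically convex in a ball.}
\end{equation}
They proved that $u\in C^{1,1}(\overline{\Omega^c})$, that $-u$ is comparable to $|z|^{-m}$, and that $|Du|\le C|z|^{-m-1}$ and $\Delta u\le C|z|^{-m-2}$. Under the same hypothesis, the last bound was improved to $|D^2u|\le C|z|^{-m-2}$ in \cite[Section 4]{GMYZ}. For $k\ge2$ these are the strongest results on \eqref{ext} that we know of.

\subsection{Motivation}
For $k=n$ the analogue of $u$ is the pluricomplex Green function with pole at infinity. Its $C^{1,1}$ regularity is due to B.~Guan \cite{BG}, and Lempert \cite{Le} proved that it is smooth when $\Omega$ is strongly convex.

For $k<n$ one may expect more, for two reasons. First, \eqref{old} is a hypothesis about plurisubharmonic functions and does not depend on $k$. Second, the homogeneous equation is elliptic wherever the complex Hessian has rank at least $k$, which cannot happen when $k=n$. We therefore ask what should replace \eqref{old}, whether Lempert's theorem holds for $k<n$, and whether $u$ is always smooth.

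\subsection{Main results}
The first result needs no geometric hypothesis.

\begin{theorem}\label{thmA}
Problem \eqref{ext} has a unique solution $u$, and $u$ is Lipschitz. There are $\gamma,R>0$ such that $u$ is real analytic in $\{|z|>R\}$ and, for every $j\ge0$,
\begin{equation}\label{asym}
D^j(u-\gamma\Phi)(z)=o(|z|^{-m-j})\qquad\text{as }|z|\to\infty.
\end{equation}
\end{theorem}

We call $\Omega$ \emph{strictly $(k-1)$-pseudoconvex} if the eigenvalues of the Levi form satisfy $S_1,\dots,S_{k-1}>0$ at every boundary point. We call $\overline\Omega$ \emph{$\mathcal{SH}_k$-convex} if for every $z_0\notin\overline\Omega$ there is a continuous $k$-subharmonic function $v$ on $\CC^n$ with $v(z_0)>\max_{\overline\Omega}v$.

\begin{theorem}\label{thmB}
Let $\Omega$ be strictly $(k-1)$-pseudoconvex. The following are equivalent.
\begin{enumerate}[(a)]
\item $\overline\Omega$ is $\mathcal{SH}_k$-convex.
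\item $u>-1$ in $\Omega^c$.
\item $u\in C^{1,1}(\overline{\Omega^c})$ and $Du\ne0$ on $\p\Omega$.
\end{enumerate}
When they hold, $u$ is $C^\infty$ up to the boundary near every point of $\p\Omega$ where the Levi form has rank at least $k$. In particular, under \eqref{old}, $u$ is $C^\infty$ on $\overline{\Omega^c}$ outside a compact subset of $\Omega^c$.
\end{theorem}

These two theorems contain the results on \eqref{ext} quoted above, and they apply to more domains. For example, (a) holds for every strictly star-shaped, strictly $(k-1)$-pseudoconvex domain. Indeed, by \eqref{rankone} below, a high power of the Minkowski gauge is $k$-subharmonic, as in \cite{Xi}.

Another example is the solid torus
$$\Big\{\sum_{j<n}|z_j|^2+\tfrac1{2n}(|z_n|^2-1)^2<\tfrac1{4n}\Big\}.$$
Its defining function is strictly $k$-subharmonic on $\CC^n$, but its closure is not holomorphically convex in any ball.

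Next we prove Lempert's theorem for all $k<n$. \emph{Strongly convex} means convex with smooth boundary and positive principal curvatures.

\begin{theorem}\label{thmC}
If $\Omega$ is strongly convex, then $u\in C^\infty(\overline{\Omega^c})$ and $u$ is real analytic in $\Omega^c$. Moreover $Du\ne0$, and every level set of $u$ bounds a strongly convex domain.
\end{theorem}

Convexity cannot be replaced by \eqref{old}.

\begin{theorem}\label{thmD}
Let $2\le k<n$ and
$$\Omega=\big\{z\in\CC^n:\ 2|\operatorname{Im}z|^2+|z_1^2+\dots+z_n^2-1|^2<\delta\big\}$$
with $\delta>0$ small. Then $\Omega$ is a domain satisfying \eqref{old}, and $0\in\Omega^c$. There is an integer $N$ such that $u$ is not of class $C^N$ in any neighborhood of $0$.
\end{theorem}

Thus, under \eqref{old}, the singular set of $u$ is a compact subset of $\Omega^c$, and it can be nonempty. We do not determine the optimal regularity on this set. In particular, we do not know whether $u$ is always $C^2$.

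Section \ref{s2} collects the tools. In Section \ref{s3} we solve the equation in a ring. The main step there is smoothness near the boundary, which comes from a one-sided third order estimate and the Hopf lemma. In Section \ref{s4} we treat convex rings, using a duality between the cones $\Gamma_k$ and $\Gamma_{n-k}$. Theorems \ref{thmA}--\ref{thmC} are proved in Section \ref{s5}, and Theorem \ref{thmD} in Section \ref{s6}.

\section{Preliminaries}\label{s2}
\subsection{$k$-subharmonic solutions}
The cone $\Gamma_k=\{S_1,\dots,S_k>0\}$ is the component of $\{S_k>0\}$ that contains the positive orthant. For a Hermitian matrix $M$, the notations $S_j(M)$ and $M\in\Gamma_k$ refer to its eigenvalues.

We use the following standard facts \cite{CNS,Bl}. The matrices in $\Gamma_k$ form an open convex cone, stable under addition of nonnegative matrices. On this cone $S_k^{1/k}$ is concave and $S_{k-1}(\lambda|i)>0$, where $(\lambda|i)$ is $\lambda$ with $\lambda_i$ deleted. If $e$ is a unit vector and $M'$ is the restriction of the form $M$ to the complex hyperplane $e^\perp$, then $M\in\Gamma_k$ implies $M'\in\Gamma_{k-1}$. For any $M$,
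\begin{equation}\label{rankone}
S_j(M+t\,ee^*)=S_j(M)+tS_{j-1}(M').
\end{equation}
So if $M'\in\Gamma_{k-1}$, then $M+t\,ee^*\in\Gamma_k$ for large $t$. If also $S_k(M)=0$, this holds for all $t>0$ by connectedness. Hence
\begin{equation}\label{bdcone}
M'\in\Gamma_{k-1},\quad S_k(M)=0\quad\Longrightarrow\quad M\in\p\Gamma_k.
\end{equation}

We identify $\CC^n$ with $\RR^{2n}$. The complex structure is $J$, and a dot denotes the real inner product. For a real symmetric matrix $A$, write $A(\xi)=A\xi\cdot\xi$ and
$$A^c=\tfrac14(A+J^TAJ).$$
Then $A^c$ is a Hermitian operator on $\CC^n$, and $(D^2v)^c$ has the same eigenvalues as $(v_{i\bar j})$. Put
$$\cG=\{A:A^c\in\Gamma_k\},\qquad \cF(A)=\sup\{t:A-tI\in\cG\}.$$
The function $\cF$ is concave, nondecreasing and positively homogeneous of degree one. It vanishes exactly on $\p\cG$.

A continuous function is \emph{$k$-subharmonic} if the Hessians of its mollifications lie in $\overline\cG$. A $C^2$ function is \emph{strictly $k$-subharmonic} if its Hessian lies in $\cG$. By a \emph{solution} we mean a continuous $k$-subharmonic function with $(dd^cu)^k\wedge\omega^{n-k}=0$.

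\begin{lemma}[B\l ocki \cite{Bl}]\label{comp}
The maximum of two $k$-subharmonic functions is $k$-subharmonic. A continuous $k$-subharmonic function $u$ is a solution if and only if
$$\max_{\overline U}(v-u)=\max_{\p U}(v-u)$$
for every relatively compact open set $U$ and every $v\in C(\overline U)$ that is $k$-subharmonic in $U$.
\end{lemma}

It follows that solutions are viscosity solutions of $\cF(D^2u)=0$. Solutions are preserved by locally uniform limits, by multiplication by positive constants and by addition of pluriharmonic functions. They are also preserved by translations, dilations and unitary maps.

The identity in Lemma \ref{comp} also holds when $u$ is any $C^2$ function with $D^2u\notin\cG$ everywhere. Indeed, $v+\eps|z|^2-u$ then has no interior maximum.

\subsection{Nondegenerate solutions}
\begin{definition}
A matrix $A\in\p\cG$ is \emph{nondegenerate} if $A^c$ has complex rank at least $k$.
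\end{definition}

The eigenvalues of $(\Phi_{i\bar j})$ are a positive multiple of $(1,\dots,1,1-n/k)$. So $D^2\Phi$ is nondegenerate.

\begin{lemma}\label{ell}
Let $A\in\p\cG$ be nondegenerate. Then $\cF$ is real analytic near $A$, and the linear form $\ell_A=D\cF(A)$ is positive on nonzero nonnegative matrices. Moreover $\ell_A(A)=0$, and $\ell_A\ge0$ on $\overline\cG$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the eigenvalues of $A^c$, and suppose that $S_{k-1}(\lambda|i)=0$. Then $S_k(\lambda|i)=S_k(\lambda)-\lambda_iS_{k-1}(\lambda|i)=0$. So the $(n-1-k)$-th derivative of $\prod_{j\ne i}(t+\lambda_j)$ has a multiple root at $0$. This polynomial has only real roots, so it vanishes at $0$ to order at least $n+1-k$. Then $\lambda$ has at most $k-1$ nonzero entries, a contradiction.

Thus $S_{k-1}(\lambda|i)>0$ for all $i$. The first two claims follow from the implicit function theorem applied to $S_k((A-tI)^c)=0$. The last two follow from the homogeneity and concavity of $\cF$.
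\end{proof}

\begin{lemma}\label{reg}
Let $v$ be a $C^{1,1}$ solution whose Hessian lies almost everywhere in a compact set $\mathcal N$ of nondegenerate matrices. Then $v$ is real analytic in the interior, and $C^\infty$ up to any smooth open part of the boundary on which it is constant. Its local $C^j$ norms are controlled by $\mathcal N$, $\sup|v|$ and the domain.
\end{lemma}
\begin{proof}
The operator $\widetilde\cF=\min_{A\in\mathcal N}\ell_A$ is concave and uniformly elliptic, and it vanishes on $\mathcal N$. So $\widetilde\cF(D^2v)=0$ almost everywhere, hence in the viscosity sense. The Evans--Krylov theorem and its boundary version give $C^{2,\alpha}$ estimates; see \cite[Chapters 6 and 9]{CC} and \cite{SS}. Now apply Schauder theory and the analyticity theorem \cite{Mo} to $\cF(D^2v)=0$.
\end{proof}

We use Savin's small perturbation theorem in the following form.

\begin{lemma}[Savin \cite{Sa}]\label{savin}
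Let $F(M,z)$ be continuous and nondecreasing in $M$, with $F(0,z)=0$. Assume that $F$ is $C^2$ and uniformly elliptic for $M$ near $0$ and $z\in\overline B_1$. Let $v_j$ be viscosity solutions of $F(D^2v_j,z)=0$ with $v_j\to0$ uniformly in $B_1$. Then $v_j\in C^2(B_{1/2})$ for large $j$, and $v_j\to0$ in $C^2(B_{1/2})$.
\end{lemma}

\subsection{Construction of a subsolution}
The gluing below follows P.~Guan \cite{PG}. Let $\widetilde\max(a,b)$ denote a regularized maximum. It is smooth, convex and nondecreasing, its partial derivatives sum to $1$, and it equals $\max(a,b)$ unless $|a-b|$ is smaller than a prescribed constant. It preserves strict $k$-subharmonicity.

\begin{lemma}\label{sub}
Let $\Omega$ be strictly $(k-1)$-pseudoconvex with $\mathcal{SH}_k$-convex closure. Let $\Omega'\Supset\Omega$ be bounded and strongly convex, and put $\Sigma=\Omega'\setminus\overline\Omega$. Let $\nu$ be the unit normal of $\p\Sigma$ pointing into $\Sigma$. Then there is $\underline u\in C^\infty(\overline\Sigma)$, strictly $k$-subharmonic on $\overline\Sigma$, such that
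$$\underline u=0\ \text{ and }\ \underline u_\nu>0\ \text{ on }\p\Omega,\qquad \underline u=1\ \text{ on }\p\Omega'.$$
\end{lemma}
\begin{proof}
Let $r=\operatorname{dist}(\cdot,\Omega)$ on $\overline{\Omega^c}$. By \eqref{rankone}, for large $K_1$ the function $r+K_1r^2$ is strictly $k$-subharmonic on a collar $\{r\le\eta\}$.

By compactness, a finite maximum of $k$-subharmonic functions is negative on $\overline\Omega$ and positive on $\overline{\Omega'}\cap\{r\ge\eta/2\}$. Mollifying and adding a small multiple of $|z|^2$, we get a smooth strictly $k$-subharmonic function $q$ with the same signs. For large $K_2$, put $\psi=\widetilde\max(r+K_1r^2,K_2q)$ in the collar and $\psi=K_2q$ on the rest of $\overline\Sigma$. Then $\psi$ is smooth and equals $r+K_1r^2$ near $\p\Omega$.

Let $\rho'$ be a defining function of $\Omega'$ with $D^2\rho'>0$ on $\overline{\Omega'}$. Take $\underline u=\widetilde\max(\tau\psi,1+K_3\rho')$ with $\tau>0$ small and $K_3$ large.
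\end{proof}

\section{The Dirichlet problem in a ring}\label{s3}
Let $\Omega,\Omega',\Sigma,\nu,\underline u$ be as in Lemma \ref{sub}. Consider
\begin{equation}\label{ring}
(dd^cu)^k\wedge\omega^{n-k}=0\ \text{ in }\Sigma,\qquad u=0\ \text{ on }\p\Omega,\qquad u=1\ \text{ on }\p\Omega'.
\end{equation}

\begin{theorem}\label{thmring}
Problem \eqref{ring} has a unique solution $u$. It belongs to $C^{1,1}(\overline\Sigma)$, and $Du\ne0$ on $\p\Sigma$. It is $C^\infty$ up to the boundary near every point of $\p\Sigma$ where the Levi form has rank at least $k$.
\end{theorem}

Fix $\theta,\eps_0>0$ such that $\underline u-\theta|z|^2$ is strictly $k$-subharmonic with $H_k\ge\eps_0$. Li \cite{Lisub} proved the following (see also \cite{CP}). If $f>0$ is smooth on $\overline\Sigma$ and $H_k(\underline u)\ge f$, then $H_k=f$ has a strictly $k$-subharmonic solution in $C^\infty(\overline\Sigma)$ with the boundary values of $\underline u$. For $0<\eps<\eps_0$, let $u^\eps$ be this solution for $f=\eps$.

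Let $L$ be the linearization of $H_k^{1/k}$ at $u^\eps$. Let $d\in C^\infty(\overline\Sigma)$ equal the distance to $\p\Sigma$ near $\p\Sigma$. All constants in this section are independent of $\eps$.

\subsection{$C^1$ estimates}
\begin{lemma}\label{C1}
We have $|u^\eps|_{C^1(\overline\Sigma)}\le C$. On $\p\Sigma$ we have $\underline u_\nu\ne0$ and $C^{-1}\le u^\eps_\nu/\underline u_\nu\le C$.
\end{lemma}
\begin{proof}
Let $\overline u$ be the harmonic function with the same boundary values. Then $\underline u\le u^\eps\le\overline u$, so $\underline u_\nu\le u^\eps_\nu\le\overline u_\nu$ on $\p\Sigma$. Here $\underline u_\nu>0$ on $\p\Omega$, and $\overline u_\nu<0$ on $\p\Omega'$ by the Hopf lemma. The interior gradient bound follows because $Lu^\eps_\xi=0$ for every constant vector $\xi$.
\end{proof}

The subsolution also gives a barrier, as in B.~Guan \cite{BG94}.

\begin{lemma}\label{barrier}
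Let $z_0\in\p\Sigma$ and $K\ge0$. If $Lv\ge0$ in $\Sigma$ and $v\le K|z-z_0|^2$ on $\p\Sigma$, then $v\le CK|z-z_0|$ in $\Sigma$.
\end{lemma}
\begin{proof}
Put $\beta=u^\eps-\underline u+\theta|z-z_0|^2$. By concavity, $L\beta\le\eps^{1/k}-\eps_0^{1/k}<0$. Hence $v\le K\beta/\theta$. By Lemma \ref{C1}, $\beta\le C|z-z_0|$.
\end{proof}

\subsection{Second order estimates}
A \emph{unitary field} is a vector field $X=e+P(z-z_0)$ with $e\in\CC^n$ and $P$ skew-Hermitian. Its flow preserves the equation $H_k=\eps$. Differentiating along the flow and using concavity, we get
\begin{equation}\label{killing}
L(Xu^\eps)=0,\qquad L(X^2u^\eps)\ge0.
\end{equation}
Rotation fields were used in this way in \cite{CNS,ITW}, and their complex versions in \cite{GMYZ}. We need the following elementary fact:
\begin{equation}\label{transitive}
\begin{gathered}
\text{if $|a|=1$ and $a\cdot b=0$, then $Pa=b$}\\
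\text{for some skew-Hermitian $P$ with $\|P\|\le2|b|$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{field}
Let $z_0\in\p\Sigma$, $e\in\CC^n$ and $f\in C^\infty(\p\Sigma)$, with $f(z_0)=e\cdot\nu(z_0)$. There is a unitary field $X$ with $X(z_0)=e$ and $Xd=f+O(|z-z_0|^2)$ on $\p\Sigma$. The bounds depend only on $\Sigma$, $|e|$ and $|f|_{C^2}$.
\end{lemma}
\begin{proof}
The gradient of $Xd$ at $z_0$ is $D^2d\,e-P\nu$. By \eqref{transitive}, its tangential part can be prescribed.
\end{proof}

\begin{lemma}\label{C2}
We have $|D^2u^\eps|\le C$ on $\overline\Sigma$.
\end{lemma}
\begin{proof}
Fix $z_0\in\p\Sigma$, and let $\tau,\tau'$ be unit tangent vectors at $z_0$.

\emph{Tangential derivatives.} Since $u^\eps$ is locally constant on $\p\Sigma$,
\begin{equation}\label{tang}
u^\eps_{\tau\tau'}=u^\eps_\nu\,d_{\tau\tau'}=(u^\eps_\nu/\underline u_\nu)\,\underline u_{\tau\tau'}.
\end{equation}

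\emph{Tangential-normal derivatives.} Take $X$ from Lemma \ref{field} with $e=\tau$ and $f=0$. On $\p\Sigma$ we have $|Xu^\eps|=|u^\eps_\nu Xd|\le C|z-z_0|^2$. Lemma \ref{barrier}, applied to $\pm Xu^\eps$, gives $|u^\eps_{\tau\nu}(z_0)|\le C$.

\emph{Double normal derivative.} Let $M'$ be the restriction of $(D^2u^\eps)^c$ to the complex tangent space. By \eqref{tang} and Lemma \ref{C1}, $S_{k-1}(M')\ge C^{-1}$. By \eqref{rankone}, $\eps=\frac14S_{k-1}(M')u^\eps_{\nu\nu}+O(1)$. So $|u^\eps_{\nu\nu}(z_0)|\le C$.

Finally, $Lu^\eps_{\xi\xi}\ge0$ gives $D^2u^\eps\le CI$ in $\Sigma$, and $\Delta u^\eps>0$ gives the lower bound.
\end{proof}

If the ring is moved by a diffeomorphism $C^\infty$-close to the identity, then $\underline u$ can be moved with it. So the constants in Lemmas \ref{C1} and \ref{C2} are locally uniform in smooth families of rings.

\subsection{A third order estimate on the boundary}
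One-sided estimates of the following kind appear in \cite{ITW}.

\begin{lemma}\label{C3}
The second derivative of $u^\eps_\nu$ along any unit speed geodesic of $\p\Sigma$ is at most $C$.
\end{lemma}
\begin{proof}
Let $z_0,\tau,X$ be as in the last proof. By \eqref{tang} and Lemma \ref{C2}, on $\p\Sigma$ we can write
$$D^2u^\eps=u^\eps_\nu D^2d+\nu\otimes V+V\otimes\nu,\qquad |V|\le C.$$
Therefore, on $\p\Sigma$,
$$X^2u^\eps=u^\eps_\nu X^2d+2(Xd)(V\cdot X)=u^\eps_\nu X^2d+O(|z-z_0|^2).$$
By Lemma \ref{field} there is a unitary field $Y$ with $Yd=X^2d+O(|z-z_0|^2)$ on $\p\Sigma$. The function $v=X^2u^\eps-Yu^\eps$ satisfies $Lv\ge0$ by \eqref{killing}, and $|v|\le C|z-z_0|^2$ on $\p\Sigma$. Lemma \ref{barrier} gives $v_\nu(z_0)\le C$.

By Lemma \ref{C2}, both $v_\nu(z_0)$ and the second derivative of $u^\eps_\nu$ along the geodesic in the direction $\tau$ equal $u^\eps_{\tau\tau\nu}(z_0)+O(1)$.
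\end{proof}

\subsection{Proof of Theorem \ref{thmring}}
Uniqueness follows from Lemma \ref{comp}. The operator $(dd^c\,\cdot\,)^k\wedge\omega^{n-k}$ is continuous under uniform convergence \cite{Bl}. So, by Lemmas \ref{C1} and \ref{C2}, $u^\eps$ converges in $C^1(\overline\Sigma)$ to a solution $u\in C^{1,1}(\overline\Sigma)$ with $Du\ne0$ on $\p\Sigma$.

Suppose that the Levi form has rank at least $k$ at $0\in\p\Sigma$. Subtract a constant so that $u(0)=0$. Choose real orthonormal coordinates $z=(x,t)\in\RR^{2n-1}\times\RR$ in which $\Sigma=\{t>\varphi(x)\}$ near $0$, with $\varphi(0)=0$ and $D\varphi(0)=0$.

\medskip\noindent\textbf{Step 1: limits of the Hessian.}
Put $g^\eps(x)=u^\eps_t(x,\varphi(x))$ and $g(x)=u_t(x,\varphi(x))$ for $|x|\le r_0$. The function $g^\eps$ is $u^\eps_\nu$ times a fixed smooth positive function. By Lemmas \ref{C2} and \ref{C3}, $|Dg^\eps|\le C_0$ and $D^2g^\eps\le C_0I$. Hence every limit point of $Dg^\eps(x)$ as $(x,\eps)\to0$ lies in the compact set
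$$Z=\{b:\ g(x)\le g(0)+b\cdot x+C_0|x|^2\text{ for }|x|\le r_0\}.$$
In particular $Z\neq\emptyset$. For $b\in Z$ put
$$A_b=\begin{pmatrix}-g(0)D^2\varphi(0)&b\\ b^T&c(b)\end{pmatrix},$$
where $c(b)$ is determined by $S_k(A_b^c)=0$. The restriction of $A_b^c$ to the complex tangent space is a positive multiple of the Levi form. By \eqref{rankone} and \eqref{bdcone}, $c$ is well defined and continuous, and $A_b\in\p\cG$. By the rank hypothesis, $A_b$ is nondegenerate.

Let $\eps\to0$ and let $z\to0$ along $\p\Sigma$. By \eqref{tang} and the equation, every limit point of $D^2u^\eps(z)$ is some $A_b$ with $b\in Z$. So, given a vector $\xi$ and $\eta>0$, for all small $\eps$ we have
$$u^\eps_{\xi\xi}-\max_{b\in Z}A_b(\xi)-\eta\le C_\eta|z|^2\quad\text{on }\p\Sigma.$$
Lemma \ref{barrier} now gives
\begin{equation}\label{usc}
\limsup_{\overline\Sigma\ni z\to0,\ \eps\to0}u^\eps_{\xi\xi}(z)\le\max_{b\in Z}A_b(\xi).
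\end{equation}

\medskip\noindent\textbf{Step 2: $Z$ is a single point.}
Choose $b\in Z$ so that $c(b)$ is maximal. Integrate \eqref{usc} twice in the $t$ direction, starting from the boundary, and then use the definition of $Z$. This gives
\begin{align*}
u(x,t)&\le g(x)(t-\varphi(x))+\tfrac12\big(c(b)+o(1)\big)(t-\varphi(x))^2\\
&\le g(0)t+\tfrac12A_b(z)+o(|z|^2).
\end{align*}
Extend $u$ across the boundary as a $C^{1,1}$ function, and put $U_r(z)=r^{-2}(u(rz)-g(0)rt)$. Along a sequence $r\to0$, $U_r$ converges in $C^1_{\rm loc}$ to a $C^{1,1}$ function $U=O(|z|^2)$ that is $k$-subharmonic in $\{t>0\}$.

In this half-space the function $W=\frac12A_b(z)-U$ is nonnegative. By Lemma \ref{ell} it satisfies $\ell_{A_b}(D^2W)\le0$, and $\ell_{A_b}$ is an elliptic operator with constant coefficients. Since $W=O(|z|^2)$, the Hopf lemma at the origin forces $W\equiv0$. Therefore, along the sequence,
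$$\frac{g(rx)-g(0)}r=\p_tU_r\big(x,r^{-1}\varphi(rx)\big)\longrightarrow b\cdot x.$$
If $b'\in Z$, it follows that $b\cdot x\le b'\cdot x$ for all $x$. So $Z=\{b\}$.

\medskip\noindent\textbf{Step 3: smoothness.}
Let $A$ be a limit point of $D^2u^\eps(z)$ as $\eps\to0$ and $z\to0$ in $\overline\Sigma$. Then $A\in\overline\cG$, and $A\le A_b$ by \eqref{usc}. Hence
$$0\le\ell_{A_b}(A)=-\ell_{A_b}(A_b-A),$$
which forces $A=A_b$.

Thus, in a small neighborhood of $0$, $D^2u$ lies almost everywhere in an arbitrarily small ball around $A_b$. It also lies in $\p\cG$ almost everywhere. Nondegeneracy is an open condition in $\p\cG$, so Lemma \ref{reg} applies. \qed

\section{The Dirichlet problem in a convex ring}\label{s4}
In this section $\Omega\Subset\Omega'$ are both strongly convex, and $0\in\Omega$. Affine functions show that $\overline\Omega$ is $\mathcal{SH}_k$-convex, so Theorem \ref{thmring} applies.

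We call $v\in C^\infty(\overline\Sigma)$ \emph{convexly foliated} if it has the boundary values in \eqref{ring}, if $Dv\ne0$, and if the sets $K_t=\overline\Omega\cup\{v\le t\}$ are strongly convex for $0\le t\le1$.

\begin{theorem}\label{thmcvx}
The solution of \eqref{ring} is smooth on $\overline\Sigma$, convexly foliated, and real analytic in $\Sigma$.
\end{theorem}

We bound the curvature of the level sets from below by comparing a solution with Minkowski means of its rotations. Minkowski addition of level sets goes back to Borell \cite{Bo} and Colesanti--Salani \cite{CS}. Convexity conditions on the inverse Hessian go back to Alvarez--Lasry--Lions \cite{ALL}. A related result for the eigenvalue problem of $H_2$ is in Chen--Li--Ma \cite{CLM}.

\subsection{The inverse of the Hessian}
Write $B'=J^TBJ$. For a real symmetric $B$ with $B+B'>0$, define
$$\Pi(B)(\xi)=\min_{\xi_1+\xi_2=\xi}\big(B(\xi_1)+B'(\xi_2)\big).$$
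This quadratic form is $J$-invariant, so we regard it as a Hermitian operator. The map $\Pi$ is concave, nondecreasing and positively homogeneous. Hence
$$\mathcal C=\{B:\ B+B'>0,\ \Pi(B)\in\overline\Gamma_{n-k}\}$$
is a convex cone, stable under addition of nonnegative matrices.

\begin{lemma}\label{dual}
Let $A$ be an invertible real symmetric matrix with exactly one negative eigenvalue.
\begin{enumerate}[(i)]
\item If $A\in\p\cG$, then $A^{-1}\in\mathcal C$.
\item If $A^{-1}\in\mathcal C$, then $A\notin\cG$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $B=A^{-1}$ and $M=A+A'=4A^c$. Since $B+B'=BMB'$, the matrices $M$ and $B+B'$ are invertible together. Suppose that they are invertible.

The subspaces $\{(\xi,-\xi)\}$ and $\{(A\eta,A'\eta)\}$ of $\RR^{2n}\times\RR^{2n}$ are then complementary. They are orthogonal for the form $B\oplus B'$, which restricts to $(B+B')(\xi)$ on the first and to $M(\eta)$ on the second. The form $B\oplus B'$ has exactly two negative eigenvalues. So $B+B'>0$ if and only if the Hermitian operator $M$ has exactly one negative eigenvalue. In that case the minimum defining $\Pi(B)(M\eta)$ is attained at $(A\eta,A'\eta)$. Hence
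\begin{equation}\label{inv}
\Pi(B)=M^{-1},\qquad S_k(M)=S_n(M)\,S_{n-k}(M^{-1}),\qquad S_n(M)<0.
\end{equation}
This gives (ii), because $B\in\mathcal C$ implies $S_k(M)\le0$.

For (i), note that $A$ is positive definite on a real hyperplane. So $M$ has at least $n-1$ positive eigenvalues. Since $S_k(M)=0$ and $k\le n-1$, the last eigenvalue is negative. Thus \eqref{inv} holds and $S_{n-k}(M^{-1})=0$. By \eqref{bdcone}, $M^{-1}\in\p\Gamma_{n-k}$.
\end{proof}

Let $v$ be convexly foliated, and let $h(p,t)=\max_{z\in K_t}p\cdot z$. Then $h$ is smooth for $p\ne0$ and homogeneous of degree one in $p$. It satisfies $h_t>0$, and $h_{pp}>0$ on the real hyperplane $p^\perp$. Conversely, every such $h$ comes from a convexly foliated function on some convex ring.

At $(p,t)=(Dv(z),v(z))$ we have $h_p=z$ and $h_t=1$. Differentiating these identities, with $A=D^2v(z)$, gives
$$h_{pp}A+h_{pt}\,p^T=I,\qquad A\,h_{pt}=-h_{tt}\,p.$$
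The form $A$ is positive on $p^\perp$. The vector $h_{pt}$ satisfies $p\cdot h_{pt}=1$, is $A$-orthogonal to $p^\perp$, and has $A(h_{pt})=-h_{tt}$. So $A\ge0$ if $h_{tt}\le0$. If $h_{tt}>0$, then $A$ is invertible with exactly one negative eigenvalue, and
\begin{equation}\label{Bh}
A^{-1}=B[h]:=h_{pp}-\frac{h_{pt}\otimes h_{pt}}{h_{tt}},\qquad B[h](\xi)=\min_{\tau\in\RR}D^2_{p,t}h\big((\xi,\tau)\big).
\end{equation}
Note that $B[h]$ is homogeneous of degree $-1$ in $p$.

\subsection{Curvature estimates for the level sets}
\begin{lemma}\label{curv}
If the solution $v$ of \eqref{ring} is convexly foliated, then the principal curvatures of all $\p K_t$ are at least $c>0$. The constant $c$ depends only on $\operatorname{dist}(0,\p\Omega)$ and on the $C^2$ norms of the support functions of $\Omega$ and $\Omega'$ on the unit sphere.
\end{lemma}
\begin{proof}
The complex Hessian of $v$ has at least $n-1$ positive eigenvalues, and $H_k(v)=0$. So $D^2v$ is nowhere nonnegative, and $h_{tt}>0$. By Lemma \ref{dual}(i), $B[h]\in\mathcal C$ at every $(p,t)$. The same holds for unitary rotations of $v$.

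Let $P$ be skew-Hermitian with $\|P\|\le2$. For $\sigma\in\RR$ put
$$\tilde h(p,t)=\tfrac12\big(h(e^{\sigma P}p,t)+h(e^{-\sigma P}p,t)\big).$$
This defines a convexly foliated function $\tilde v$ with sublevel sets $\widetilde K_t$, and $\tilde h_{tt}>0$. By the minimum formula in \eqref{Bh}, $B[\tilde h]$ is at least the mean of two elements of $\mathcal C$. So $B[\tilde h]\in\mathcal C$, and Lemma \ref{dual}(ii) gives $D^2\tilde v\notin\cG$ everywhere.

By Taylor's formula, $\widetilde K_t\subset aK_t$ for $t=0$ and $t=1$, where $a=1+C\sigma^2$. So $v(\cdot/a)\le\tilde v$ on the boundary of $\widetilde K_1\setminus aK_0$. By comparison, the inequality holds throughout this set. Thus $\widetilde K_t\subset aK_t$ for every $t$, that is,
$$\tilde h\le(1+C\sigma^2)h.$$
Let $p,e$ be orthonormal, and use \eqref{transitive} to choose $P$ with $Pp=e$. Letting $\sigma\to0$ gives $h_{pp}(e)+h_p\cdot P^2p\le2Ch$. Since $h_p\in\overline{\Omega'}$, the radii of curvature are bounded above.
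\end{proof}

\subsection{Proof of Theorem \ref{thmcvx}}
Choose balls $B_r\subset\Omega$ and $B_R\supset\Omega'$ centered at $0$. For $0\le s\le1$, let $v_s$ solve \eqref{ring} for the strongly convex pair
$$(1-s)B_r+s\Omega\Subset(1-s)B_R+s\Omega'.$$
Let $I$ be the set of $s$ for which $v_s$ is smooth and convexly foliated. Then $0\in I$, because $v_0$ is an affine function of $\Phi$.

For $s\in I$ the Hessian of $v_s$ is nondegenerate. So the linearization of $\cF(D^2v)=0$ at $v_s$ is uniformly elliptic and has no zeroth order term. The implicit function theorem in $C^{2,\alpha}$ and Lemma \ref{reg} show that $I$ is open.

The following estimates are uniform in $s\in I$. By Lemma \ref{C2}, $|D^2v_s|\le C$. The function $z\cdot Dv_s$ solves the linearized equation, and it is at least $c>0$ on the boundary by Lemma \ref{C1}. So $|Dv_s|\ge c$ everywhere. By Lemma \ref{curv}, $D^2v_s\ge cI$ on $(Dv_s)^\perp$.

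Hence $n-1$ eigenvalues of $(D^2v_s)^c$ are bounded below by a positive constant. Since $n-1\ge k$, the Hessians stay in a fixed compact set of nondegenerate matrices. Lemma \ref{reg} bounds all derivatives, and the lower bounds pass to the limit. So $I$ is closed, and $1\in I$. Analyticity follows from Lemma \ref{reg}. \qed

\section{Proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}\label{s5}
\subsection{Existence and uniqueness}
Uniqueness follows from Lemma \ref{comp} on $B_R\setminus\overline\Omega$ as $R\to\infty$.

Let $u$ be the supremum of all continuous $k$-subharmonic functions $v\le0$ on $\CC^n$ with $v\le-1$ on $\overline\Omega$. Put $\Phi_{a,r}=\max\{-1,\Phi((z-a)/r)\}$. By comparison,
\begin{equation}\label{C0}
\Phi_{0,R_0}\le u\le\Phi_{a,r}\qquad\text{whenever }B_r(a)\subset\Omega\subset B_{R_0}(0).
\end{equation}
The set $\overline\Omega$ is a union of closed balls of a fixed radius. So $u\le-1+C\operatorname{dist}(\cdot,\Omega)$. Hence, if $v$ is a competitor, so is $v(\cdot+\xi)-C|\xi|$. It follows that $u$ is Lipschitz, and therefore $k$-subharmonic on $\CC^n$.

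Suppose that $v$ is $k$-subharmonic in $U\Subset\Omega^c$, continuous on $\overline U$, and $v\le u$ on $\p U$. Replacing $u$ by $\max(u,v)$ in $U$ gives a competitor, so $v\le u$ in $U$. By Lemma \ref{comp} and \eqref{C0}, $u$ solves \eqref{ext}. From now on $u$ is defined on all of $\CC^n$, with $u=-1$ on $\overline\Omega$.

\subsection{Behavior at infinity}
Let $g$ be a positive multiple of a unitary matrix, close to $I$. On $|z|=2R_0$ we have
$$(1+C\|g-I\|)\,u(z)\le u(gz)\le(1-C\|g-I\|)\,u(z).$$
By comparison, these inequalities hold for all $|z|\ge2R_0$. With \eqref{transitive} they give $|Du|\le C|u|/|z|$ there. By \eqref{C0}, the functions $u_r(z)=r^mu(rz)$ are locally bounded and locally equi-Lipschitz in $\CC^n\setminus\{0\}$ as $r\to\infty$.

For $r>R_0$ put $\gamma(r)=\min_{|z|=r}u/\Phi$. By comparison, $u\le\gamma(r)\Phi$ for $|z|\ge r$. So $\gamma(r)$ is nondecreasing, and by \eqref{C0} it has a limit $\gamma\in(0,\infty)$.

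Let $U$ be any limit of $u_r$. Then $U-\gamma\Phi\le0$, with equality somewhere on each sphere about $0$. By Lemma \ref{ell}, $U-\gamma\Phi$ is a viscosity subsolution of the uniformly elliptic linear equation $\ell_{D^2\Phi(z)}(D^2\,\cdot\,)=0$. The strong maximum principle gives $U=\gamma\Phi$. Thus $u_r\to\gamma\Phi$ locally uniformly in $\CC^n\setminus\{0\}$.

Apply Lemma \ref{savin} on small balls to $u_r-\gamma\Phi$, with $F(M,z)=\cF(\gamma D^2\Phi(z)+M)$. It shows that the convergence holds in $C^2_{\rm loc}$. By Lemma \ref{reg}, $u_r$ is analytic near the unit sphere for large $r$, and the convergence holds in $C^j_{\rm loc}$ for every $j$. This is \eqref{asym}, and Theorem \ref{thmA} is proved. \qed

The identification of $U$ is the counterpart at infinity of the uniqueness of tangents of Harvey--Lawson \cite{HL}. Savin's theorem is used in a similar way near poles of real Hessian equations in \cite{DFGQ}.

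\subsection{Proof of Theorems \ref{thmB} and \ref{thmC}}
By \eqref{asym}, for $t_1<0$ close to $0$ the set $\Omega'=\{u<t_1\}$ is, after rescaling, $C^2$-close to a ball. So it is strongly convex, and $u$ is analytic in a neighborhood of $\CC^n\setminus\Omega'$. The function $(u+1)/(t_1+1)$ solves \eqref{ring} in $\Omega'\setminus\overline\Omega$.

Theorem \ref{thmring} now gives (a)$\Rightarrow$(c) and the smoothness near $\p\Omega$. Theorem \ref{thmcvx}, with $t_1\to0$, gives Theorem \ref{thmC}.

If (c) holds, then $u>-1$ at the points of $\Omega^c$ near $\p\Omega$. So $\{u=-1\}\cap\Omega^c$ is a compact subset of $\Omega^c$. Comparison with constants shows that it is empty, which is (b). If (b) holds, then (a) holds with $v=u$.

Finally, assume \eqref{old}. Holomorphic functions in a ball are locally uniform limits of polynomials, so $\overline\Omega$ is polynomially convex. This implies (a). The Levi form is positive definite, and its rank is $n-1\ge k$. \qed

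\section{Proof of Theorem \ref{thmD}}\label{s6}
Let $2\le k<n$, and put
$$s=|z|^2,\qquad w=z_1^2+\dots+z_n^2,\qquad \rho=s-\operatorname{Re}w+|w-1|^2.$$
Then $\Omega=\{\rho<\delta\}$ and $\rho(0)=1$. The function $\rho\ge0$ is a strictly plurisubharmonic exhaustion of $\CC^n$. It vanishes exactly on the real unit sphere, where its Hessian is positive in the normal directions. So for small $\delta$, $\Omega$ is a smooth, strongly pseudoconvex tube around this sphere. Its closure is polynomially convex by \cite[Theorem 4.3.4]{Ho}. Hence \eqref{old} holds.

The orbits of the real orthogonal group $O(n)\subset U(n)$ are the level sets of $(s,w)$, and $(s,w)$ ranges over $\{s\ge|w|\}$. By uniqueness, $u=\phi(s,w)$ for a continuous function $\phi$. For any invariant $C^2$ function $\phi(s,w)$, in the region $s>|w|$ the complex Hessian is
\begin{equation}\label{hess}
\phi_s\delta_{ij}+\phi_{ss}\bar z_iz_j+2\phi_{s\bar w}\bar z_i\bar z_j+2\phi_{sw}z_iz_j+4\phi_{w\bar w}z_i\bar z_j.
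\end{equation}

We show that $u-u(0)$ vanishes only to finite order along the cone $\{w=0\}$, and that no Taylor expansion at $0$ is compatible with this.

\subsection{Polynomial solutions}
\begin{lemma}\label{poly}
Every $O(n)$-invariant homogeneous real polynomial $P$ with $H_k(P)=0$ is a polynomial in $w$ and $\bar w$ alone.
\end{lemma}
\begin{proof}
By the first fundamental theorem for $O(n)$, $P=p(s,w,\bar w)$ for a homogeneous polynomial $p$. We may delete the pure powers of $w$ and of $\bar w$, since they are pluriharmonic. Suppose that $p_s\not\equiv0$.

By \eqref{hess}, the complex Hessian of $P$ is $p_sI$ plus a matrix of rank at most two. Expanding $S_k$ gives $H_k(P)=\binom{n-2}{k-2}p_s^{k-2}Q(p)$, where
\begin{align*}
Q(p)={}&\alpha p_s^2+\beta p_s\,(sp_{ss}+2wp_{sw}+2\bar wp_{s\bar w}+4sp_{w\bar w})\\
&+4(s^2-w\bar w)(p_{ss}p_{w\bar w}-p_{sw}p_{s\bar w}),
\end{align*}
with $\alpha=\frac{n(n-1)}{k(k-1)}$ and $\beta=\frac{n-1}{k-1}$. So $Q(p)=0$ as a polynomial in three independent variables.

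Give the monomial $s^ew^a\bar w^b$ the weight $a-b$. The quadratic expression $Q$ adds weights. Let $T$ be the component of $p$ of highest weight. Let $R$ be the component of highest weight among those that depend on $s$.

\smallskip\noindent\textbf{Case 1: $T\ne R$.}
Then $T=cw^a\bar w^b$ with $abc\ne0$. Each product in $Q$ has at least one factor differentiated in $s$. So the part of $Q(p)$ whose weight is the sum of the weights of $T$ and $R$ equals
$$4T_{w\bar w}\big(\beta sR_s+(s^2-w\bar w)R_{ss}\big).$$
Let $s^e$, $e\ge1$, be the highest power of $s$ in $R$. In the bracket its coefficient is multiplied by $\beta e+e(e-1)>0$. So this part is nonzero, a contradiction.

\smallskip\noindent\textbf{Case 2: $T=R$.}
Then $Q(R)=0$. The monomials of $R$ have a common degree and a common weight. So their exponents of $s$ are distinct and have the same parity. Let $cs^ew^a\bar w^b$ be the monomial with the smallest $e$.

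If $e\ge1$, the coefficient of $s^{2e-2}$ in $Q(R)$ is
$$c^2\big(\alpha e^2+\beta e^2(e-1+2a+2b)+4eab\big)w^{2a}\bar w^{2b}\ne0.$$
If $e=0$, then $ab\ne0$, and the next monomial $c's^{e'}w^{a'}\bar w^{b'}$ has $e'\ge2$. The coefficient of $s^{e'-2}$ in $Q(R)$ is then
$$-4cc'e'(e'-1)ab\,w^{a+a'}\bar w^{b+b'}\ne0.$$
Both possibilities contradict $Q(R)=0$.
\end{proof}

\subsection{A maximum principle on the fibers of $w$}
\begin{lemma}\label{fiber}
Let $u_1,u_2\in C(\overline G)$ be solutions in a bounded open set $G$, and put
$$M(c)=\max_{\overline G\cap\{w=c\}}(u_1-u_2).$$
Suppose that $c_0\in w(G)$, and that for $c=c_0$ the maximum is not attained on $\p G$. Then $M$ is subharmonic near $c_0$.
\end{lemma}
\begin{proof}
The map $w$ is open and $\overline G$ is compact. So the hypothesis persists for $c$ near $c_0$, and $M$ is continuous there.

Let $\Delta$ be a small disc near $c_0$, and let $h$ be a harmonic polynomial. By Lemma \ref{comp}, the maximum of $u_1-h\circ w-u_2$ over the closure of $G\cap w^{-1}(\Delta)$ is attained at a boundary point $z$ of that set. This maximum equals $\max_{\overline\Delta}(M-h)$. So $z$ maximizes $u_1-u_2$ on its fiber, and hence $z\notin\p G$. Thus $w(z)\in\p\Delta$, and $M-h$ attains its maximum on $\p\Delta$.
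\end{proof}

\begin{lemma}\label{mono}
The function $\phi$ is nondecreasing in $s$. There is $\eta>0$ with $\delta+3\eta<1$ such that $C^{-1}\le\phi_s\le C$ wherever $\delta\le\rho\le\delta+3\eta$ and $s>|w|$.
\end{lemma}
\begin{proof}
Since $k\ge2$, a matrix in $\overline\Gamma_k$ has nonnegative trace on every complex hyperplane. So the mollifications of $u$ are subharmonic on the complex hypersurfaces $\{w=c\}$, $c\ne0$. The maximum principle on $\{w=c,\ s\le s_2\}$ gives the monotonicity for $c\ne0$. Continuity gives it for $c=0$.

Consider the pairs $(z,\xi)$ with $|\xi|=1$ and $\sum\xi_jz_j=\sum\xi_j\bar z_j=0$. They form a closed set, and every $z$ occurs because $n\ge3$. If $z\in\p\Omega$, then $\xi$ is complex tangential and $\rho_{i\bar j}\xi_i\bar\xi_j=1$. So $u_{i\bar j}\xi_i\bar\xi_j=|Du|/|D\rho|>0$ there.

By Theorem \ref{thmB}, $u$ is smooth in a closed collar of $\p\Omega$. So $u_{i\bar j}\xi_i\bar\xi_j$ stays between two positive constants in a smaller collar. By \eqref{hess}, this quantity equals $\phi_s$ when $s>|w|$.
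\end{proof}

\subsection{A lower bound on the cone $\{w=0\}$}
\begin{lemma}\label{nonflat}
There are $c,\kappa>0$ such that $\phi(s,0)-\phi(0,0)\ge cs^\kappa$ for $0\le s\le1$.
\end{lemma}
\begin{proof}
Let $E=\{\rho\ge\delta+\eta\}$. Choose $\theta>1$ so close to $1$ that $\theta E\subset\Omega^c$, and that $\rho(\theta z)\le\delta+3\eta$ whenever $\rho(z)\le\delta+2\eta$. Put $\tilde u=u(\theta\,\cdot)$, which corresponds to $\tilde\phi(s,w)=\phi(\theta^2s,\theta^2w)$. For small $\mu\in(0,1)$, the function $\Psi=\phi-\mu\tilde\phi$ has two properties.
\begin{enumerate}[(i)]
\item $\Psi\le0$, and $\Psi\to0$ at infinity. This follows from \eqref{C0}.
\item If $\rho(s_1,w)=\delta+\eta$ and $s_2\ge s_1$, then $\Psi(s_2,w)\ge\Psi(s_1,w)$. Indeed, $\rho_s=1$. So by Lemma \ref{mono} the increment of $\phi$ is at least $C^{-1}\min(s_2-s_1,\eta)$. The increment of the bounded function $\tilde\phi$ is at most $C'\min(s_2-s_1,\eta)$.
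\end{enumerate}

We claim that $\Psi$ is nondecreasing in $s$ on $E$. Otherwise
$$\Lambda=\sup\{\Psi(s_1,w)-\Psi(s_2,w):\ (s_1,w)\in E,\ s_2\ge s_1\}>0.$$
By (i), maximizing sequences are bounded. So the set $W\subset\CC$ of those $w$ for which $\Lambda$ is attained is nonempty and compact.

Let $(s_1,s_2,w_0)$ be a maximizer. Since $\Psi(s_2,w_0)<\Psi(s_1,w_0)\le0$, we can choose $s_*\in(s_1,s_2)$ and $s^*>s_2$ with
$$\Psi(s_2,w_0)<\Psi(s_*,w_0)<\Psi(s_1,w_0),\qquad \Psi(s_2,w_0)<\Psi(s^*,w_0).$$
Let $M_1$ be the function of Lemma \ref{fiber} for $u-\mu\tilde u$ on $G_1=\{\rho>\delta+\eta,\ s<s_*\}$. Let $M_2$ be the one for $\mu\tilde u-u$ on $G_2=\{\rho>\delta+\eta,\ s_*<s<s^*\}$. Then $M_1+M_2\le\Lambda$, so
$$M_1(w_0)=\Psi(s_1,w_0),\qquad M_2(w_0)=-\Psi(s_2,w_0).$$
By (ii) and the choice of $s_*$ and $s^*$, neither maximum is attained on the boundary. So $M_1+M_2$ is subharmonic near $w_0$ and has a maximum there. Hence it equals $\Lambda$ near $w_0$. Thus $W$ is also open, which is impossible. This proves the claim.

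The whole fiber $\{w=0\}$ lies in $E$. So $f(s)=\phi(s,0)-\phi(0,0)$ satisfies
$$f(s)\ge\mu f(\theta^2s)\qquad\text{for all }s\ge0.$$
Also $f$ is nondecreasing, and $f(s)\to-u(0)>0$ as $s\to\infty$. Iteration gives the lemma with $\kappa=\log(1/\mu)/(2\log\theta)$.
\end{proof}

\subsection{End of the proof}
Fix an integer $N>\max(2\kappa,2)$, and suppose that $u$ is $C^N$ near $0$. The homogeneous terms of its Taylor polynomial are $O(n)$-invariant. An invariant pluriharmonic term of positive degree has the form $\operatorname{Re}(cw^j)$, so it vanishes on $\{w=0\}$. By Lemma \ref{nonflat}, some term of degree at most $N$ is not pluriharmonic.

Let $P$ be the first such term, and let $l$ be its degree. Then
\begin{equation}\label{taylor}
u_{i\bar j}=P_{i\bar j}+o(|z|^{l-2}).
\end{equation}
So $P$ is $k$-subharmonic and $H_k(P)=0$. By Lemma \ref{poly}, $P=p(w,\bar w)$. Since $P$ is subharmonic and not pluriharmonic, $p_{w\bar w}\ge0$ and $p_{w\bar w}\not\equiv0$.

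On the other hand, by Lemma \ref{mono} the minimum of $u$ on $\{w=c\}$ is $\phi(|c|,c)$. Apply Lemma \ref{fiber} with $u_1=0$, $u_2=u$ and $G=\{\rho>\delta+\eta,\ s<1\}$. Its hypothesis at $c_0=0$ holds by Lemma \ref{nonflat}. So $\phi(|c|,c)$ is superharmonic near $c=0$. Therefore
$$\zeta\mapsto u(\zeta,0,\dots,0)=\phi(|\zeta|^2,\zeta^2)$$
is superharmonic near $\zeta=0$. By \eqref{taylor} and homogeneity,
$$P_{1\bar1}(\zeta,0,\dots,0)=4|\zeta|^2p_{w\bar w}(\zeta^2,\bar\zeta^2)\le0\qquad\text{for all }\zeta.$$
Hence $p_{w\bar w}\equiv0$, a contradiction. \qed

\end{document}
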